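# Exact feedback threshold for the suppression of spreading depolarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the FitzHugh–Nagumo model have shown that feedback can stop spreading depolarizations in a weakly excitable medium. We determine analytically how much time-delayed feedback is needed, without assuming weak excitability, small gain or vanishing delay. A variational criterion excludes traveling waves of every speed and amplitude. For cross-coupling with gain $g$ and delay $\tau\le 2/\kappa_P$, where $\kappa_P=1-u_*^2/3$ and $u_*$ is the resting activator level, it gives the exact threshold. Pulses on a stable rest state exist for some time scale ratio if and only if $g\tau<\kappa_P$. In the limit of slow recovery, the same value separates bounded from unbounded tissue at risk. Above a second threshold, $g\tau=1-u_*^2/4$, stimuli of arbitrary energy die out in any dimension.

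**In migraine and stroke, a local loss of ion homeostasis can travel through the cortex and recruit healthy tissue. Dahlem, Schneider and Schöll proposed that this happens when an intrinsic feedback fails [1]. Their evidence was numerical, as are the later charts of successful control [2,3]. Here we prove that delayed feedback can remove the excitable regime altogether. We find the feedback strength at which this protection is lost, and we bound the amount of tissue that a stimulus can recruit while it is intact.**

## I. INTRODUCTION

Spreading depolarization (SD) is commonly described as a pulse in an excitable medium. In the FitzHugh–Nagumo (FHN) model, pulses exist on one side of a *propagation boundary* in parameter space. Reference [1] found that nonlocal and time-delayed feedback shift this boundary. Schneider, Schöll and Dahlem [2] extended the computations and explained moderate control by an approximate mapping onto the uncontrolled model with effective parameters. Bachmair and Schöll [3] studied distributed spatial kernels.

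The closest rigorous results mostly concern existence. Pulses have been constructed for slow recovery without feedback [4,5] and with nonlocal coupling [6]. Restrictions on waves in the uncontrolled model go back to Refs. [4,7]. Mielke and Reichelt [8] constructed fronts in a scalar equation with memory, where the total weight of the memory modifies the nonlinearity. Their memory is excitatory, whereas the memory that suppresses SD is inhibitory and admits no comparison principle. We know of no proof that the feedback of Ref. [1] eliminates all pulses, and of no exact critical gain.

We supply both. Our threshold is the value suggested by combining a short-delay expansion, in the spirit of Ref. [2], with the equal-area rule. We show that it needs no correction at finite delay, that it excludes waves at every time scale ratio, and that it also governs the response to a stimulus.

## II. THE MODEL

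### A. Reaction-diffusion model

The uncontrolled medium is

$$u_t=u-\tfrac13u^3-v+\nabla^2u,\qquad v_t=\epsilon(u-\beta-\gamma v),$$

with $\epsilon>0$ and $0<\gamma\le1$. Its unique rest state satisfies $\beta=u_*-\gamma(u_*-u_*^3/3)$. We assume $1<u_*<\sqrt3$, so that it carries pulses when $\epsilon$ is small.

From now on $u$ and $v$ denote deviations from rest. With $b=\epsilon\gamma$ and $\alpha=u_*^2-1$,

$$u_t=\nabla^2u+N(u)-v,\qquad v_t=\epsilon u-bv,\qquad N(u)=-\alpha u-u_*u^2-\tfrac13u^3. \tag{1}$$

Let $F(u)=\int_0^uN$. Two constants characterize the medium:

$$\kappa_P=\max_u\frac{2F(u)}{u^2}=1-\frac{u_*^2}{3},\qquad \kappa_E=\max_u\frac{N(u)}{u}=1-\frac{u_*^2}{4}. \tag{2}$$

They obey $0<\kappa_P<\kappa_E<1\le1/\gamma$. For the values $\beta=0.85$, $\gamma=0.5$ of Ref. [1] one has $1.168<u_*<1.169$. Hence $0.544<\kappa_P<0.546$ and $\kappa_E\approx0.659$.

### B. FitzHugh–Nagumo system with feedback

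The time-delayed (Pyragas [9]) and nonlocal signals built from a variable $\phi\in\{u,v\}$ are

$$s=K[\phi(x,t-\tau)-\phi(x,t)],\qquad s=K[\phi(x-\delta,t)-2\phi(x,t)+\phi(x+\delta,t)].$$

In scheme $uv$, the signal is built from $u$ and added to the equation for $v$. The schemes $uu$, $vu$ and $vv$ are defined likewise. This follows the equations of Ref. [1]. In Ref. [2], a signal entering the inhibitor equation carries an extra factor $\epsilon$.

We define the *total inhibition* $h$ by writing the activator equation as $u_t=\nabla^2u+N(u)-h$. It is a linear filter of $u$. On a mode $e^{\lambda t+ikx}$ its transfer function is

$$Z_{uu}=\frac{\epsilon}{\lambda+b}+KD,\quad Z_{uv}=\frac{\epsilon-KD}{\lambda+b},\quad Z_{vu}=\frac{\epsilon(1+KD)}{\lambda+b},\quad Z_{vv}=\frac{\epsilon}{\lambda+b+KD}. \tag{3}$$

Here $D=1-e^{-\lambda\tau}$ for delayed feedback and $D=2(1-\cos k\delta)$ for nonlocal feedback. Feedback is time-delayed unless stated otherwise.

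For $vv$ we assume $1+K\tau>0$. The denominator then has no zero in $\operatorname{Re}\lambda\ge0$: for $K\ge0$ its real part is positive, and for $K<0$ we have $|KD|\le|K|\tau|\lambda|<|\lambda+b|$.

In each delayed scheme, the response $H(t)$ of $h$ to a unit step in $u$ is therefore of bounded variation. For a bounded solution defined at all times,

$$h(t)=\int_{[0,\infty)}u(t-t')\,dH(t'). \tag{4}$$

#### 1. Cross-coupling

Both cross-coupling schemes give exactly

$$h_t=\epsilon u-bh+g\,[u(t)-u(t-\tau)], \tag{5}$$

with $g=-K$ for $uv$ and $g=\epsilon K$ for $vu$. The suppressing sign is $g>0$. In the convention of Ref. [2], $g=\epsilon|K|$ for both schemes. We take $g\ge0$ unless stated otherwise and put

$$\kappa=g\tau,\qquad \nu=\tfrac12g\tau^2 .$$

#### 2. Stability of the rest state

Let $Y(\lambda)=\lambda+\alpha+Z(\lambda)$. We call the rest state *stable* if

$$Y(\lambda)+k^2\ne0\quad\text{for all real }k\text{ and }\operatorname{Re}\lambda\ge0. \tag{6}$$

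For $uu$ with $K\ge0$ this holds because $\operatorname{Re}Z\ge0$. For cross-coupling it holds if

$$\nu\le1\quad\text{and}\quad(\epsilon\tau^2\le5\ \text{ or }\ \tau\le10\gamma). \tag{7}$$

To see this, increase $g$ from zero, where (6) holds. Roots of a retarded equation can enter the right half-plane only across the imaginary axis, and $\lambda=0$ is never a root. With $\alpha'=\alpha+k^2$, a root $i\omega$, $\omega>0$, requires

$$\omega(\alpha'+b)=-g\sin\omega\tau,\qquad \omega^2=\alpha'b+\epsilon+g(1-\cos\omega\tau).$$

Since $-\sin x/x<1/4$, the first equation gives $\omega\tau>\pi$ and $\alpha'+b<\kappa/4\le1/(2\tau)$. The second then gives $\epsilon\tau^2>\pi^2-4-\frac1{16}>5$. Together with $\epsilon\gamma<1/(2\tau)$, this forces $\tau>10\gamma$, so (7) fails.

## III. RESULTS

We first derive a criterion for propagation failure and turn it into explicit control domains. Next we construct pulses, which shows that the cross-coupling bound is exact. Finally we consider the response to a stimulus.

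### 1. Criterion for propagation failure

An *invading wave* is a bounded nonzero solution that depends only on $\xi=x+ct$, with $c>0$, and tends to rest as $\xi\to-\infty$. Up to reflection, this includes all moving pulses, as well as fronts that leave any bounded pattern behind.

Standing pulses do not exist under delayed feedback. They would solve $u_{xx}+N(u)-u/\gamma=0$ and satisfy $2F(u)=u^2/\gamma$ at an extremum, which (2) excludes.

For a probability density $\rho\in L^2(\mathbb R)$ define

$$\mathcal J[\rho]=2\int\rho^2\,dt+\iint H(|t-t'|)\,\rho(t)\rho(t')\,dt\,dt'. \tag{8}$$

**Result 1.** *Take any of the four delayed schemes, with a stable rest state. If $\mathcal J[\rho]>\kappa_P$ for every $\rho$, there is no invading wave.*

*Proof.* At a fixed position, an invading wave satisfies

$$c^{-2}\ddot u=\dot u+h-N(u). \tag{9}$$

We first show that it leaves rest monotonically. The characteristic equation is $\lambda^2=c^2Y(\lambda)$. By (6), $Y$ omits $(-\infty,0]$ on the closed right half-plane, so there is no imaginary root. It also follows that $c\sqrt Y$ is a holomorphic map of the open right half-plane into itself. The roots there are its fixed points.

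This map is positive at $0$ and grows like $\sqrt\lambda$. It therefore has a real fixed point $\lambda_1>0$ and is not an automorphism. By the Schwarz lemma, the fixed point is unique and the derivative there has modulus less than one. Thus $\lambda_1$ is the only root with $\operatorname{Re}\lambda\ge0$, and it is simple.

We apply the unstable manifold theorem for retarded equations [10, Ch. 10] to the system for $(u,\dot u,v)$. It states that a solution tending to a hyperbolic equilibrium as $t\to-\infty$ lies, for early times, on a manifold tangent to the unstable eigenspace. Here that space is spanned by the mode $e^{\lambda_1t}$. Hence $u\ne0$ for early times, and $\dot u/u\to\lambda_1$.

Let $t_0$ be the first zero of $\dot u$, with $t_0=\infty$ if there is none. On $(-\infty,t_0)$ the function $u$ is strictly monotone, with a finite limit $u_c\ne0$ at $t_0$. Integrating (4) by parts gives $h(t)=\int_{-\infty}^tH(t-t')\dot u(t')\,dt'$. Multiplying (9) by $\dot u$ and integrating yields

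$$\frac{\dot u(t)^2}{2c^2}+F(u(t))=\int_{-\infty}^t\dot u^2+\frac12\int_{-\infty}^t\!\int_{-\infty}^tH(|t'-t''|)\,\dot u(t')\dot u(t'')\,dt'dt''.$$

Let $t\to t_0$, along a sequence with $\dot u\to0$ if $t_0=\infty$. The function $\rho=\dot u/u_c$ on $(-\infty,t_0)$ is a probability density, and we obtain

$$\mathcal J[\rho]=2F(u_c)/u_c^2\le\kappa_P .$$

This contradicts the hypothesis. ∎

The unknown speed has dropped out of the criterion, and so has everything behind the first crest of the wave.

### 2. Explicit control domains

Suppose that $H(t)\ge H_0+\theta\min(t,L)$ for $t>0$, with $\theta,L>0$. We claim that

$$\mathcal J>H_0+\theta L\quad\text{if }\theta L^2\le2, \tag{10}$$

$$\mathcal J\ge H_0+\tfrac\pi2\sqrt\theta\quad\text{if }\theta L^2\ge\pi^2. \tag{11}$$

Put $G(t)=\int_t^{t+L}\rho$. Then $\int G=L$ and $\int G^2=\iint(L-|t-t'|)_+\rho\rho$, so

$$\mathcal J-H_0\ge2\int\rho^2+\theta L-\theta\int G^2 .$$

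Plancherel's theorem gives $\int G^2<L^2\int\rho^2$, which proves (10).

For (11), note that $\rho\ge0$ implies $\int\dot G^2\le2\int\rho^2$. The function $G$ rises from zero to a maximum $G_0\le1$ and returns to zero. Therefore

$$\begin{aligned}\mathcal J-H_0&\ge\int\big[\dot G^2+\theta G(G_0-G)\big]dt+\theta L(1-G_0)\\&\ge4\sqrt\theta\int_0^{G_0}\!\sqrt{G(G_0-G)}\,dG+\pi\sqrt\theta\,(1-G_0)\\&=\tfrac\pi2\sqrt\theta\,\big[1+(1-G_0)^2\big].\end{aligned}$$

**Result 2.** *For any $\epsilon>0$ and $\tau>0$, there is no invading wave in the following cases:*

*(a) cross-coupling with a stable rest state and $g\ge\max(\kappa_P/\tau,\ \kappa_P^2/2)$;*

*(b) scheme $uu$ with $K\tanh(\epsilon\gamma\tau/2)\ge\kappa_P$.*

*Proof.* (a) By (5), $\dot H=\epsilon(1-\gamma H)+g\mathbf 1_{t<\tau}$ with $H(0)=0$. The first term is nonnegative while $H\le1/\gamma$, and $H$ cannot cross $1/\gamma$ downward. Hence $H\ge\min(gt,g\tau,1/\gamma)$.

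Put $L=\kappa_P/g\le\tau$. Then $H\ge g\min(t,L)$ and $gL^2\le2$, so (10) gives $\mathcal J>\kappa_P$.

(b) Here $H=(1-e^{-bt})/\gamma+K\mathbf 1_{t<\tau}$. Let $\Lambda(t)=(1-|t|/\tau)_+$. By convexity,

$$e^{-b|t|}\le\sum_{j\in\mathbb Z}e^{-b|j|\tau}\Lambda(t-j\tau).$$

The Fourier transform of $\Lambda$ is nonnegative, so $\iint\Lambda(t-t'-j\tau)\rho\rho$ is largest at $j=0$. Consequently

$$P:=\iint e^{-b|t-t'|}\rho\rho\le\coth(b\tau/2)\iint\mathbf 1_{|t-t'|<\tau}\,\rho\rho .$$

Since $0<P\le1$, we get $\mathcal J>(1-P)/\gamma+K\tanh(b\tau/2)P\ge\kappa_P$. ∎

The criterion is strong enough to confirm a case simulated in Ref. [1]. Take scheme $uu$ with $\epsilon=0.1$, $\beta=0.85$, $\gamma=0.5$, $K=0.2$ and $\tau=5.35$. Then

$$H(t)=2(1-e^{-t/20})+0.2\,\mathbf 1_{t<\tau}\ \ge\ 0.2+0.05\min(t,L),\qquad L=\pi/\sqrt{0.05}.$$

By concavity it suffices to check this just after $\tau$, where $H>0.469>0.4675$, and at $L$, where $H>1>0.903$. Inequality (11) gives $\mathcal J>0.551>\kappa_P$. No invading wave exists at these parameters.

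### 3. Exact shift in the onset of propagation

**Result 3.** *A traveling pulse exists in the following cases:*

*(a) cross-coupling with fixed $g,\tau$ such that $\kappa<\kappa_P$ and $\nu<1$, for all small $\epsilon$;*

*(b) scheme $uu$ with fixed $\tau$ and any $K\ge0$, whenever $\epsilon(1+K\tau)$ is below a positive constant;*

*(c) for all small $\epsilon$ at fixed $K$ and $\tau$ or $\delta$: delayed $vu$, delayed $vv$ with $1+K\tau>0$, and nonlocal $vu$ with $K\ge-1/4$.*

*Proof.* As for the classical slow pulse [4,5], we perturb a standing solution. We work in Fourier space, which accommodates delays and spatial shifts alike. With $n(u)=N(u)+\alpha u$, a profile $U(\xi)$ must solve

$$S(k)\hat U=\widehat{n(U)},\qquad S(k)=k^2+\alpha+ick+Z|_{\lambda=ick}.$$

Set $\kappa=0$ in cases (b) and (c). We introduce a small parameter $\eta$ and a rescaled speed $\zeta$. We claim that, as $\eta\to0$, uniformly for $\zeta$ in compact subsets of $(0,\infty)$,

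$$\operatorname{Re}S\ge(1+k^2)/C,\qquad |k\operatorname{Im}S|\le C\eta(1+k^2), \tag{12}$$

and, for each $k\neq0$,

$$S\to k^2+\alpha+\kappa,\qquad \eta^{-1}k\operatorname{Im}S\to\mu\zeta k^2-\psi(k)/\zeta. \tag{13}$$

Here $\mu>0$, and $\psi$ is bounded and positive almost everywhere.

In every case we will have $\epsilon/c=\eta/\zeta$. The basic term $\epsilon/(ick+b)$ then has nonnegative real part and tends to zero. Its contribution to $\eta^{-1}k\operatorname{Im}S$ is $-\zeta^{-1}k^2/(k^2+b^2/c^2)$, which is bounded and tends to $-1/\zeta$. The individual cases are as follows.

- In (a), take $\eta=\sqrt\epsilon$ and $c=\zeta\eta$, and write
$$Z=\kappa+(1-\gamma\kappa)\frac{\epsilon}{\lambda+b}-\lambda r,\qquad r=\frac{g(\tau\lambda-D)}{\lambda(\lambda+b)}.$$
For $\lambda=ick$ we have $|r|\le|\nu|$ and $r\to\nu$. Thus $\mu=1-\nu$ and $\psi=1-\gamma\kappa$.

- In (b), take $\eta=\sqrt{\epsilon(1+K\tau)}$ and $c=\zeta\eta/(1+K\tau)$. Then $\lambda+KD$ equals $i\zeta\eta k$ times a factor of modulus at most one that tends to one. Thus $\mu=\psi=1$.

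- In (c), scale as in (a), which gives $\mu=1$. Delayed $vu$ is the computation in (a) with $g=\epsilon K\to0$, of either sign. Nonlocal $vu$ multiplies the basic term by $\psi=1+KD\ge0$. For $vv$, the quotient $(\lambda+KD)/\lambda$ has no zero on the imaginary axis and tends to $1$ at infinity. With the estimates following (3), this gives $|\lambda+b+KD|\ge|\lambda|/C$. Since $|\operatorname{Re}D|\le\tau^2|\lambda|^2/2$, we get $\operatorname{Re}Z\ge-C\epsilon$, and $\psi=1/(1+K\tau)$.

Because $\kappa<\kappa_P$, the quadratic polynomial $\kappa-2F(u)/u^2$ has simple real zeros. It is positive at $u=0$. Hence $Q''=\kappa Q-N(Q)$ has an exponentially decaying solution $Q\ne0$. By the Wronskian identity, the kernel of $\mathcal L=-\partial_\xi^2+\kappa-N'(Q)$ is spanned by $Q'$.

Let $R$ be the Fourier multiplier $1/S$, and let $R_0=(-\partial_\xi^2+\alpha+\kappa)^{-1}$. By (12), (13) and dominated convergence,

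$$\|R-R_0\|^2_{L^1\to H^1}\le\frac1{2\pi}\int(1+k^2)\Big|\frac1S-\frac1{k^2+\alpha+\kappa}\Big|^2dk\to0 .$$

In the same way, $R$ is continuous in $\zeta$. The map $n:H^1\to L^1$ is smooth. For $(U,p)\in H^1\times\mathbb R$ consider

$$U=R\,[n(U)+pQ'],\qquad \int(U-Q)Q'=0. \tag{14}$$

At $R=R_0$ this has the solution $(Q,0)$, and the linearization there is a compact perturbation of the identity. It is also injective. Indeed, pairing $\mathcal L\Phi=pQ'$ with $Q'$ gives $p=0$, and then $\int\Phi Q'=0$ gives $\Phi=0$.

The implicit function theorem, with $R$ as parameter, yields solutions that are continuous in $\zeta$ and tend to $(Q,0)$ as $\eta\to0$. By (12), $U\in H^2$.

Apply $S$ to the first equation of (14) and pair with $U'$. Since $\int n(U)U'=0$,

$$\frac p\eta\int Q'U'=\frac1{2\pi\eta}\int k\operatorname{Im}S\,|\hat U|^2\,dk\ \to\ \mu\zeta\int Q'^2-\frac1{2\pi\zeta}\int\psi|\hat Q|^2\,dk .$$

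The limit is negative for small $\zeta$ and positive for large $\zeta$. For small $\eta$, therefore, $p$ vanishes at some $\zeta$, and the corresponding $U$ is a pulse. ∎

Now let $\tau\le2/\kappa_P$. If $g\tau<\kappa_P$, then $\nu<1$, so Result 3(a) and (7) apply for small $\epsilon$. If $g\tau\ge\kappa_P$, then $g\ge\kappa_P^2/2$, so Result 2(a) applies. This proves our main statement.

**Exact threshold.** *For cross-coupling with $\tau\le2/\kappa_P$, a pulse on a stable rest state exists for some $\epsilon>0$ if and only if*

$$g\tau<1-u_*^2/3. \tag{15}$$

For $\nu<1$ and $\kappa<2/3$, this locates the point where the propagation boundary meets the axis $\epsilon=0$. Feedback moves it from $\beta=\sqrt3$ to

$$\beta_c=(1-\gamma g\tau)\sqrt{3(1-g\tau)} .$$

For $\beta=0.85$ and $\gamma=0.5$, Eq. (15) holds for all $\tau\le3.66$. In the window $\kappa_P/\tau\le g\le2/\tau^2$, the rest state of this medium is stable and no invading wave exists, whatever the value of $\epsilon$.

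### 4. Tissue at risk

Let the medium occupy $\mathbb R^d$ and be at rest for $t\le0$. We add to the activator equation a stimulus $I(x,t)$ with energy $J=\iint I^2\,dx\,dt$, where $0<J<\infty$. To quantify the tissue at risk of Refs. [1,11], fix a level $\vartheta>0$ and put

$$\mathrm{TAR}=\operatorname{vol}\{x:\ \sup_t|u(x,t)|\ge\vartheta\}.$$

We say that activity *dies out* if $u(\cdot,t)\to0$ in $L^2$.

**Result 4.** *Take cross-coupling with $\nu<1$. The constants $C$ below are independent of $\epsilon$, $\vartheta$ and the stimulus.*

*(a) Let $d=1$ and $\kappa<\kappa_P$. For a suitable fixed level and a fixed compactly supported stimulus, $\mathrm{TAR}\to\infty$ as $\epsilon\to0$.*

*(b) Let $d=1$ and $\kappa_P<\kappa\le\kappa_E$. If $\epsilon\le C^{-1}(1+J)^{-4}$, activity dies out and $\mathrm{TAR}\le C\vartheta^{-2}(J+J^2)$.*

*(c) Let $d$ be arbitrary and $\kappa>\kappa_E$. Put $\sigma=\min(\kappa,1/\gamma)-\kappa_E$, and fix $\epsilon_1$ with*

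$$\epsilon_1(1-\gamma\kappa)_+\,\nu^2<(1-\nu)\sigma^2. \tag{16}$$

*For all $\epsilon\le\epsilon_1$ and all stimuli, activity dies out and*

$$\iint(u^2+u_t^2)\,dx\,dt\le CJ,\qquad \mathrm{TAR}\le C\vartheta^{-2}J. \tag{17}$$

*The first bound in (17) cannot hold uniformly in small $\epsilon$ if $\kappa\le\kappa_E$. Nor can it hold for any nonlocal scheme, whatever the gain.*

*Proof.* The equation is a convex gradient flow with a causal Lipschitz perturbation. It therefore has a global solution with $u_t\in L^2$ on finite time intervals, for which the energy identities below are valid [12].

We write $|\cdot|_2$ and $(\cdot,\cdot)$ for the spatial $L^2$ norm and product. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for those on $\mathbb R^d\times(0,T)$. Bounds on $\|u\|$ and $\|u_t\|$ that are uniform in $T$ imply that activity dies out. Since $\sup_tu^2\le2\int|uu_t|\,dt$, they also give

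$$\mathrm{TAR}\le2\vartheta^{-2}\sup_T\|u\|\,\|u_t\|. \tag{18}$$

*Splitting the inhibition.* Put $A=1/\gamma-\kappa$. Define, with zero initial values,

$$z=g\int_0^\tau(\tau-t')\,u_t(t-t')\,dt',\qquad y_t+by=z_t,\qquad w_t=b(u-w).$$

Then $z_t=\kappa u_t-g[u(t)-u(t-\tau)]$, and (5) gives $h=\kappa u+Aw-y$.

Young's inequality gives $\|z\|\le\nu\|u_t\|$. Pairing $z=y+b\int_0^ty$ with $y$ gives $\|y\|\le\|z\|$. Hence

$$\|y\|\le\nu\|u_t\|. \tag{19}$$

From $u=w+w_t/b$ we obtain

$$\begin{aligned}\|u\|^2&=\|w\|^2+\|w_t\|^2/b^2+|w(T)|_2^2/b,\\ \langle w,u\rangle&=\|w\|^2+|w(T)|_2^2/(2b),\\ \langle w,u_t\rangle&=(w,u)(T)-\tfrac12|w(T)|_2^2-\|w_t\|^2/b .\end{aligned}$$

It follows that

$$\begin{gathered}|w(T)|_2^2\le b\|u\|^2,\qquad \frac{|w(T)|_2^2}{2b}\le\langle w,u\rangle\le\|u\|^2,\\ (w,u)(T)-b\|u\|^2\le\langle w,u_t\rangle\le\tfrac12|u(T)|_2^2.\end{gathered} \tag{20}$$

Let $W(u)=\kappa u^2/2-F(u)$. By (2), $W\ge(\kappa-\kappa_P)u^2/2$ and $uW'\ge(\kappa-\kappa_E)u^2$. Put

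$$E=\int\big[\tfrac12|\nabla u|^2+W(u)\big]dx,\qquad \mathcal R=-\nabla^2u+W'(u).$$

The activator equation reads $u_t+\mathcal R+Aw=y+I$. Pairing it with $u$ and with $u_t$ gives

$$\tfrac12|u(T)|_2^2+\|\nabla u\|^2+\langle W'(u),u\rangle+A\langle w,u\rangle=\langle y+I,u\rangle, \tag{21}$$

$$E(T)+\|u_t\|^2+A\langle w,u_t\rangle=\langle y+I,u_t\rangle. \tag{22}$$

In one dimension, $\mathcal Ru_x=(W(u)-u_x^2/2)_x$. For almost every $t$ and all $x$, therefore,

$$\big|W(u)-\tfrac12u_x^2\big|\le|\mathcal R|_2\,|u_x|_2. \tag{23}$$

*Part (a).* First set $\epsilon=0$, so that $w=0$ and $y=z$. Since $W$ takes negative values, a sufficiently wide smooth plateau $\varphi$ of compact support has $E[\varphi]<0$. Prescribe $u=\min(t,1)\varphi$ for $0\le t\le t_1=1+\tau$. Let $I$ be the stimulus that this requires, and set $I=0$ afterwards.

Because $u_t=0$ on $(1,t_1)$, estimate (19) also holds on $(t_1,T)$. Hence

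$$E(T)+(1-\nu)\int_{t_1}^T|u_t|_2^2\,dt\le E[\varphi]<0. \tag{24}$$

Choose $\vartheta$ so that $W\ge0$ for $|u|\le2\vartheta$. Suppose that $\Omega=\{x:\sup_t|u|>2\vartheta\}$ has finite measure. Then $E\ge\frac12|u_x|_2^2+|\Omega|\min W$. By (24), $|u_x|_2$ is bounded, and $u_t$ and $\mathcal R=z-u_t$ are square integrable over $t>t_1$.

Along some sequence of times, then, $|\mathcal R|_2\to0$. There (23) gives $W(u)\ge-o(1)$ uniformly in $x$, so $E\ge-|\Omega|\,o(1)$. This contradicts (24), and thus $|\Omega|=\infty$.

As $\epsilon\to0$, the solutions with this stimulus converge uniformly on $\mathbb R\times[0,T]$ for each $T$. Hence $\mathrm{TAR}\to\infty$.

*Part (b).* Here $A>0$, and $E$ controls $|u|_2^2+|u_x|_2^2$. Equations (19), (20) and (22), with Young's inequality, give

$$E(T)+\|u_t\|^2\le C(J+\epsilon\|u\|^2).$$

Suppose that up to time $T$

$$\epsilon\|u\|^2\le\min(J,\ c_2/J), \tag{25}$$

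where $c_2$ is fixed below. Then $E(t)\le CJ$ for $t\le T$, and $\|u_t\|^2+\|\mathcal R+Aw\|^2\le CJ$.

Choose $u_0>0$ so that $uW'\ge\alpha u^2/2$ for $|u|\le u_0$. Call a time *active* if $\max_x|u|>u_0$. At almost every active time, evaluating (23) at the maximum of $|u|$ gives $|\mathcal R|_2^2\ge c_1/J$, with a constant $c_1>0$.

Take $c_2=c_1/(4A^2\gamma)$. By (20) and (25), $|Aw|_2^2\le c_1/(4J)$. So $|\mathcal R+Aw|_2^2\ge c_1/(4J)$ at active times. These times therefore have total measure at most $CJ^2$, and they contribute at most $CJ^3$ to $\|u\|^2$.

In (21), use $uW'\ge-u^2$ at active times and $uW'\ge\alpha u^2/2$ at all others. This gives $\frac\alpha2\|u\|^2\le CJ^3+C\sqrt J\,\|u\|$, so

$$\|u\|^2\le C(J+J^3).$$

If $\epsilon(1+J)^4$ is small enough, this makes (25) strict. By continuity in $T$, (25) holds for all $T$. Now (18) gives the claim.

*Part (c).* We add $q$ times (22) to (21). This is Popov's multiplier [13]; a related frequency criterion is applied to an excitable system in Ref. [14]. Put

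$$q=\frac{\nu^2}{2\sigma(1-\nu)},\qquad \ell=bA_+=\epsilon(1-\gamma\kappa)_+ .$$

Condition (16) gives $q\ell<\sigma/2$. If $A\ge0$, then (20) and completion of the square give

$$A\langle w,u+qu_t\rangle\ge-q\ell\|u\|^2-\tfrac12q^2\ell\,|u(T)|_2^2 .$$

If $A<0$, then (20) gives

$$A\langle w,u+qu_t\rangle\ge A\|u\|^2+\tfrac12qA\,|u(T)|_2^2 .$$

In both cases the term at time $T$ is absorbed by $qE(T)\ge\frac q2(\kappa-\kappa_E)|u(T)|_2^2$. With (19) we obtain

$$(\sigma-q\ell)\|u\|^2-\nu\|u\|\|u_t\|+q(1-\nu)\|u_t\|^2\le\sqrt J\,(\|u\|+q\|u_t\|).$$

The quadratic form is positive definite, uniformly for $\epsilon\le\epsilon_1$, because $4q(1-\nu)(\sigma-q\ell)>\nu^2$. This and (18) prove (17).

Finally let $\kappa\le\kappa_E$. Then $N(u_1)=\kappa u_1$ for some $u_1\ne0$. For $t\le T$, prescribe $u=u_1\min(t,1)$ on a large ball, cut off smoothly in a shell of unit width. Let $I$ be the required stimulus, and set $I=0$ after $T$.

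Let the radius tend to infinity, and then let $\epsilon\to0$. In the interior, $I\to0$ for $t>1+\tau$, so $J$ per unit volume is bounded independently of $T$. But $\|u\|^2$ per unit volume is at least $u_1^2(T-1)$. No uniform constant exists.

Nonlocal signals vanish on homogeneous states and drop out in the first limit. The same argument with $\kappa=0$ therefore applies to them. ∎

For example, at $\epsilon=0.1$, $\beta=0.85$ and $\gamma=0.5$, the choice $g=\tau=1$ satisfies (16), since $0.0125<0.058$. The choice $g=4$, $\tau=1/2$ satisfies it for every $\epsilon$.

## DISCUSSION AND CONCLUSIONS

Reference [1] showed numerically that feedback displaces the propagation boundary. For delayed cross-coupling with $g\tau^2<2$ and slow recovery, we have proved that there are three regimes, separated by exact thresholds.

- Below $g\tau=1-u_*^2/3$, pulses exist, and a fixed stimulus recruits arbitrarily much tissue as recovery slows.
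- Between $1-u_*^2/3$ and $1-u_*^2/4$, no wave can invade, although strong stimuli can still cause long local excursions.
- Above $1-u_*^2/4$, the tissue at risk is at most proportional to the stimulus energy, also in a two-dimensional cortex.

The schemes differ in the gain they need at fixed delay. In the normalization used here, $uv$ succeeds with the $\epsilon$-independent gain $|K|=\kappa_P/\tau$, while $vu$ needs $K\sim\kappa_P/(\epsilon\tau)$. By Results 2(b) and 3(b), the critical gain for $uu$ is also of order $1/\epsilon$.

Several questions remain open. For $\tau>2/\kappa_P$, or at a prescribed finite $\epsilon$, our conditions are sufficient but we have not shown them to be necessary. The pulses of Result 3 belong to the slow branch, and we make no claim about their stability. The dynamical meaning of the threshold rests instead on Result 4, which leaves out the borderline value $\kappa=\kappa_P$. For nonlocal feedback we have obtained only obstructions. Its profile equation contains advanced terms, so the monotonicity behind Result 1 is lost.

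Within the model, the failure of feedback proposed in Ref. [1] now has a quantitative meaning. Protection of slowly recovering tissue is lost when the product of gain and delay falls below $1-u_*^2/3$.
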